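\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypG}{Hypothesis (G)}
\numberwithin{equation}{section}

\begin{document}

\title{On differential equations driven by\\ nonlinear rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nualart and Xia on local existence,
uniqueness and global existence for equations driven by nonlinear rough paths
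in a Banach space. We first write down a recursion for the remainder in
Davie's expansion of a solution. We then show that this recursion is itself a
contraction in a weighted supremum norm, so that neither a theory of
integration nor an Euler scheme is needed. Global existence follows by
scaling, under a weaker growth condition than the original one.
\end{abstract}

\section{Introduction}\label{s.1}

Nualart and Xia \cite{NX} defined nonlinear rough paths in order to carry the
nonlinear Young theory of Hu and L\^e \cite{HL} over to H\"older exponents
$\alpha\in(\frac13,\frac12]$. Their work is built around the equation
\begin{equation}\label{rde}
Y_t=\xi+\int_0^tW(ds,Y_s)
\end{equation}
in a Banach space. The field $W$ is $\alpha$-H\"older in time, and for
$0\le k\le3$ its $k$-th spatial derivative grows at most like
$(1+|x|)^{\beta_k}$. It comes with a second field $\W$, which stands for its
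iterated integral. The main result \cite[Theorems 4.2--4.4]{NX} is that
\eqref{rde} has a local solution, that solutions are unique, and that the
solution is global if
\begin{equation}\label{H}
\frac{\gamma_2}{\alpha}-\gamma_2+\beta_0\le1,\qquad
\gamma_2:=\max\{\beta_0,\beta_1,\beta_2\}+\max\{\beta_1,\beta_2,\beta_3\}+\beta_1 .
\end{equation}
The proof is a Picard iteration in a nonlinear space of controlled paths, and
it rests on a long stability estimate for the nonlinear rough integral.

Our aim is to prove this result using only Taylor's formula and the
contraction principle. We keep the setting and the notion of solution of
\cite{NX}, and in \eqref{H} we replace $\gamma_2$ by
$\max_k\beta_k\le\gamma_2$. The consequences drawn from the result in
\cite{NX}, such as the application to transport equations, are not revisited.

For the linear rough paths of Lyons \cite{Ly} there are two standard ways to
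solve such an equation. One constructs an integral and then finds a fixed
point of the integral map. See Gubinelli \cite{Gu} and Friz and Hairer
\cite{FH}, the recent accounts \cite{LG,Ta}, and Coghi and Nilssen \cite{CN}
for a Picard iteration with a nonlinear driver. The other is due to Davie
\cite{Da}, and was recast in terms of flows by Bailleul \cite{Ba} and by
Brault and Lejay \cite{BL}. In the present notation, it describes a solution
by the requirement
\begin{equation}\label{davie}
r_{s,t}:=Y_t-Y_s-W_{s,t}(Y_s)-\W_{s,t}(Y_s,Y_s)=O(|t-s|^{3\alpha}),
\end{equation}
and constructs it as a limit of discrete schemes, whose remainders and
Lipschitz constants are first bounded uniformly in the mesh.

Here we take the remainder $r$, rather than the path $Y$, as the unknown. The
path can be read off from $r$ by setting $s=0$ in \eqref{davie}. If $m$ is a
point in the middle third of $[s,t]$, then
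\begin{equation}\label{idea}
r_{s,t}=r_{s,m}+r_{m,t}+N_{s,m,t}(Y_s,r_{s,m})
\end{equation}
for an explicit function $N$. Since $3\alpha>1$, the linear part of the
right-hand side is a strict contraction for the norm
$\sup|r_{s,t}|/|t-s|^{3\alpha}$, and over a short time $N$ is a small
perturbation. Thus \eqref{idea} has a fixed point. A general array $r$ is not
the remainder of any path. However, if the points $m$ are chosen to respect
the dyadic grids, then the fixed point is one, for a purely algebraic reason.

The closest earlier work is Davie's. For linear rough paths, the identity
\eqref{idea} and the Taylor expansion of $N$ appear in the proof of
\cite[Lemma 3.4]{Da}, and they are used in \cite[Theorem 3.6]{Da} to compare
two given solutions. The gain from splitting an interval into comparable parts
is the mechanism of the sewing lemma \cite{FP,Gu}, and it is also used in
\cite{Ba}. What we have not found in the literature is the construction of the
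solution as a fixed point of \eqref{idea}, together with the algebraic step
just mentioned.

Section \ref{s.2} recalls the definitions. Section \ref{s.3} derives
\eqref{idea} and shows that \eqref{davie} is equivalent to \eqref{rde}.
Section \ref{s.4} contains the contraction argument and the three parts of the
main result, Theorems \ref{local}, \ref{unique} and \ref{global}. Section
\ref{s.5} compares the proof with the earlier ones.

\section{Preliminaries}\label{s.2}

Throughout, $V$ is a Banach space, $T>0$ and $\alpha\in(\frac13,\frac12]$. The
symbol $|\cdot|$ denotes the norm of a vector or of a multilinear map, $V^2$
carries the sum norm, and $D$ is the Fr\'echet derivative in space. Increments
are written $Y_{s,t}=Y_t-Y_s$ and $W_{s,t}(x)=W(t,x)-W(s,x)$. Given
$\beta_0,\dots,\beta_3\ge0$, we set
\[
\beta_k^*=\max\{\beta_0,\dots,\beta_k\},\quad
\beta_k^{**}=\max\{\beta_1,\dots,\beta_{k+1}\},\quad
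b=\max\{\beta_0,\dots,\beta_3\}.
\]

\begin{definition}[{\cite[Definition 3.3]{NX}}]\label{nrp}
A nonlinear rough path $\bW=(W,\W)$ consists of maps $W:[0,T]\times V\to V$
and $\W:[0,T]^2\times V^2\to V$ with the following properties, for all times
$s,u,t$ and all $x,y\in V$.
\begin{enumerate}[(i)]
\item $W_{s,t}$ is three times differentiable, and for $0\le k\le3$,
\[
|D^kW_{s,t}(x)|\le M|t-s|^{\alpha}(1+|x|)^{\beta_k}.
\]
\item $\W_{s,t}$ is twice differentiable, and for $0\le k\le2$,
\[
|D^k\W_{s,t}(x,y)|\le M|t-s|^{2\alpha}(1+|x|)^{\beta_k^*}(1+|y|)^{\beta_k^{**}}.
\]
\item Chen's relation holds:
$\W_{s,t}(x,y)-\W_{s,u}(x,y)-\W_{u,t}(x,y)=DW_{u,t}(y)W_{s,u}(x)$.
\end{enumerate}
\end{definition}

For $M$ we take the sum of the best constants in these seven inequalities,
which is denoted by $\|\bW\|_{\mathscr C_3}$ in \cite{NX}. Only the diagonal
of $\W$ will matter, so we put
\[
A_{s,t}(x)=\W_{s,t}(x,x),\qquad \Xi_{s,t}(x)=W_{s,t}(x)+A_{s,t}(x).
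\]
Properties (ii) and (iii) give
\begin{gather}
|D^kA_{s,t}(x)|\le4M|t-s|^{2\alpha}(1+|x|)^{\beta_k^*+\beta_k^{**}},
\qquad 0\le k\le2,\label{Abound}\\
\Xi_{s,t}(x)-\Xi_{s,u}(x)=\Xi_{u,t}(x)+DW_{u,t}(x)W_{s,u}(x).\label{chen}
\end{gather}
Taking $s=0$ in \eqref{chen}, we see first that $\Xi_{0,t}(x)$ is continuous
in $(t,x)$, and then that $\Xi_{u,t}(x)$ is continuous in $(u,t,x)$.

\begin{definition}[{\cite[Definition 4.1]{NX}}]\label{sol}
Let $I=[a,a']\subset[0,T]$. An $\alpha$-H\"older path $Y:I\to V$ is a solution
on $I$ if $Y_{s,t}-W_{s,t}(Y_s)=O(|t-s|^{2\alpha})$ uniformly in $s,t\in I$,
and if for every $t\in I$
\begin{equation}\label{riemann}
Y_t-Y_a=\lim_{|\pi|\to0}\sum_{k=1}^n\Xi_{t_{k-1},t_k}(Y_{t_{k-1}}),
\qquad\pi=(a=t_0<\dots<t_n=t).
\end{equation}
A solution of \eqref{rde} is a solution with $a=0$ and $Y_0=\xi$.
\end{definition}

In the language of \cite{NX}, the first condition says that $(Y,Y)$ is
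controlled by $W$, and the limit in \eqref{riemann} is the definition of
$\int_a^tW(ds,Y_s)$. We shall not need to know that this limit exists for
other paths.

\section{The remainder of a path}\label{s.3}

\subsection{The recursion}

The remainder of a path $Y$ is the array
\[
r^Y_{s,t}=Y_{s,t}-\Xi_{s,t}(Y_s),\qquad s<t.
\]
For $s<u<t$ and $x,p\in V$, define
\begin{equation}\label{defN}
N_{s,u,t}(x,p)=\Xi_{s,u}(x)+\Xi_{u,t}\big(x+\Xi_{s,u}(x)+p\big)-\Xi_{s,t}(x).
\end{equation}
Since $Y_u=Y_s+\Xi_{s,u}(Y_s)+r^Y_{s,u}$, every path satisfies
\begin{equation}\label{rec}
r^Y_{s,t}=r^Y_{s,u}+r^Y_{u,t}+N_{s,u,t}(Y_s,r^Y_{s,u}).
\end{equation}

Put $w=A_{s,u}(x)+p$ and $v=W_{s,u}(x)+w$. By \eqref{chen} and Taylor's
formula,
\begin{align}
N_{s,u,t}(x,p)&=\Xi_{u,t}(x+v)-\Xi_{u,t}(x)-DW_{u,t}(x)(v-w)\nonumber\\
&=DW_{u,t}(x)w+\int_0^1(1-\lambda)D^2W_{u,t}(x+\lambda v)(v,v)\,d\lambda\nonumber\\
&\qquad+\int_0^1DA_{u,t}(x+\lambda v)v\,d\lambda.\label{taylor}
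\end{align}
From now on $\ell$ stands for $t-s$. If $x$ is bounded and
$p=O(\ell^{2\alpha})$, then $w=O(\ell^{2\alpha})$ and $v=O(\ell^\alpha)$, so
each term of \eqref{taylor} is $O(\ell^{3\alpha})$. That is, for each $K$
there is a constant $C_K$ such that
\begin{equation}\label{size}
|N_{s,u,t}(x,p)|\le C_K\ell^{3\alpha}
\qquad\text{whenever }|x|\le K\text{ and }|p|\le K\ell^{2\alpha}.
\end{equation}

The same formula bounds the Lipschitz constant of $N$. We state this for a
normalized driver, to which the general case will be reduced by scaling. Let
\[
q=(2/3)^{3\alpha-1}<1,\qquad \ep=(1-q)/60 .
\]
We call $\bW$ \emph{small} if $T=1$ and, for $|x|\le4$ and $s<t$,
\begin{equation}\label{small}
|D^kW_{s,t}(x)|\le\ep\ell^\alpha\quad(0\le k\le3),\qquad
|D^kA_{s,t}(x)|\le\ep\ell^{2\alpha}\quad(0\le k\le2).
\end{equation}

\begin{lemma}\label{lip}
Let $\bW$ be small and $s<u<t$. Give the set
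$E=\{(x,p):|x|\le2,\ |p|\le\ell^{2\alpha}\}$ the metric
$\max\{|x-x'|,\ell^{-2\alpha}|p-p'|\}$. Then the supremum norm and the
Lipschitz constant of $N_{s,u,t}$ on $E$ are both at most
$56\ep\ell^{3\alpha}$.
\end{lemma}

\begin{proof}
For a function $F$ on $E$, let $[F]$ be the sum of its supremum norm and its
Lipschitz constant. Products satisfy $[FG]\le[F][G]$. By \eqref{small}, both
summands are at most $2\ell^{2\alpha}$ for $w$, and at most $2\ell^\alpha$ for
$v$. In particular, for $0\le\lambda\le1$ the function $x+\lambda v$ is
bounded by $4$ and is $3$-Lipschitz. Using \eqref{small} again, we obtain
\begin{gather*}
[w]\le4\ell^{2\alpha},\qquad[v]\le4\ell^\alpha,\qquad
[DW_{u,t}(x)]\le2\ep\ell^\alpha,\\
[D^2W_{u,t}(x+\lambda v)]\le4\ep\ell^\alpha,\qquad
[DA_{u,t}(x+\lambda v)]\le4\ep\ell^{2\alpha}.
\end{gather*}
Hence \eqref{taylor} gives $[N_{s,u,t}]\le(8+32+16)\ep\ell^{3\alpha}$.
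\end{proof}

\subsection{Characterization of solutions}

The next lemma identifies Definition \ref{sol} with Davie's notion of
solution. The argument is standard; its second half is the dyadic estimate of
\cite{FP}.

\begin{lemma}\label{equiv}
A map $Y:[a,a']\to V$ is a solution if and only if
$r^Y_{s,t}=O(\ell^{3\alpha})$ uniformly in $s<t$. Moreover, a map that is a
solution on $[a,u]$ and on $[u,a']$ is a solution on $[a,a']$.
\end{lemma}

\begin{proof}
Note that \eqref{riemann} says that the sums $\sum_kr^Y_{t_{k-1},t_k}$ over
partitions of $[a,t]$ tend to zero with the mesh.

Suppose that $r^Y_{s,t}=O(\ell^{3\alpha})$. These sums are then
$O(|\pi|^{3\alpha-1})$, so \eqref{riemann} holds. The path
$Y_t=Y_a+\Xi_{a,t}(Y_a)+r^Y_{a,t}$ is bounded. Thus for $s<t$ we have
\[
Y_{s,t}-W_{s,t}(Y_s)=A_{s,t}(Y_s)+r^Y_{s,t}=O(\ell^{2\alpha}),
\]
and $Y$ is $\alpha$-H\"older. The same bound holds for $Y_{t,s}-W_{t,s}(Y_t)$,
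because the two expressions add up to
$W_{s,t}(Y_t)-W_{s,t}(Y_s)=O(\ell^{2\alpha})$.

Conversely, let $Y$ be a solution, so that $r^Y_{s,t}=O(\ell^{2\alpha})$. Let
$S_n$ be the sum of $r^Y$ over the $2^n$ equal subintervals of $[s,t]$.
Subtracting \eqref{riemann} at time $s$ from \eqref{riemann} at time $t$ shows
that $S_n\to0$. By \eqref{rec} and \eqref{size},
$|S_n-S_{n+1}|\le C2^{n(1-3\alpha)}\ell^{3\alpha}$, with $C$ independent of
$n,s,t$. Summing over $n$, we get $r^Y_{s,t}=S_0=O(\ell^{3\alpha})$.

For the last assertion we only have to bound $r^Y_{s,t}$ when $s<u<t$. In this
case all three terms on the right of \eqref{rec} are $O(\ell^{3\alpha})$, the
third by \eqref{size}.
\end{proof}

\section{Rough differential equations}\label{s.4}

\subsection{Local existence}

We begin by choosing the splitting points. Let
$\D_n=2^{-n}\mathbb Z\cap[0,1]$ and $\D=\bigcup_{n\ge0}\D_n$. For $s<t$ in
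$\D$, let $m=m(s,t)$ be a dyadic rational of least denominator in the middle
third $[s+\ell/3,\,t-\ell/3]$. This choice has two properties:
\begin{gather}
(m-s)^{3\alpha}+(t-m)^{3\alpha}\le q\,\ell^{3\alpha};\label{m1}\\
\text{if $s,t\in\D_n$ and $t-s>2^{-n}$, then $m\in\D_n$.}\label{m2}
\end{gather}
The first holds because both parts have length at most $2\ell/3$. For the
second, write $\ell=j2^{-n}$ with $j\ge2$, and observe that
$s+\lfloor j/2\rfloor2^{-n}$ is a point of $\D_n$ in the middle third.

The following proposition is the heart of the paper.

\begin{proposition}\label{core}
If $\bW$ is small, there is exactly one map $Y:[0,1]\to V$ such that $Y_0=0$
and $|r^Y_{s,t}|\le\ell^{3\alpha}$ for all $s<t$. It satisfies
$|Y_{s,t}|\le2\ell^\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: the contraction.} Let $\cB$ be the closed unit ball in the
Banach space of $V$-valued arrays $r=(r_{s,t})$, indexed by $s<t$ in $\D$,
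with the norm $\|r\|=\sup|r_{s,t}|/\ell^{3\alpha}$. For $r\in\cB$, set $y_0=0$
and
\begin{equation}\label{Gamma}
y_t=\Xi_{0,t}(0)+r_{0,t},\qquad
(\Gamma r)_{s,t}=r_{s,m}+r_{m,t}+N_{s,m,t}(y_s,r_{s,m}),
\end{equation}
where $m=m(s,t)$. We have $|y_s|\le2\ep+1\le2$, and
$r\mapsto(y_s,r_{s,m})$ is a $1$-Lipschitz map from $\cB$ to the set $E$ of
Lemma \ref{lip}. That lemma and \eqref{m1} give, for $r,r'\in\cB$,
\[
\|\Gamma r\|\le q+56\ep,\qquad\|\Gamma r-\Gamma r'\|\le(q+56\ep)\|r-r'\|.
\]
As $q+56\ep<1$, the map $\Gamma$ has a unique fixed point $r\in\cB$.

\emph{Step 2: the fixed point is the remainder of $y$.} For $s<t$ in $\D$, put
\[
z_{s,t}=y_s+\Xi_{s,t}(y_s)+r_{s,t}.
\]
We claim that $z_{s,t}=y_t$. For $s=0$ this is the definition of $y_t$. By
\eqref{defN}, the equation $r=\Gamma r$ reads
$z_{s,t}=z_{s,m}+\Xi_{m,t}(z_{s,m})+r_{m,t}$. Therefore
\begin{equation}\label{shift}
z_{s,m}=y_m\quad\Longrightarrow\quad z_{s,t}=z_{m,t}.
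\end{equation}
Fix $n$. We prove the claim for pairs in $\D_n$ by induction on the right
endpoint $t$. Let $t^-=t-2^{-n}$. If $s\in\D_n$ and $s<t^-$, then
$m\in\D_n\cap(s,t)$ by \eqref{m2}. The induction hypothesis gives
$z_{s,m}=y_m$, so $z_{s,t}=z_{m,t}$ by \eqref{shift}. Repeating this, we move
the left endpoint to $t^-$ in finitely many steps. Hence $z_{s,t}=z_{t^-,t}$
for every $s<t$ in $\D_n$, including $s=0$. It follows that
$z_{s,t}=z_{0,t}=y_t$.

\emph{Step 3: conclusion.} By Step 2, for $s<t$ in $\D$ we have
$|y_{s,t}-\Xi_{s,t}(y_s)|\le\ell^{3\alpha}$, and so
$|y_{s,t}|\le2\ell^\alpha$. Thus $y$ extends to a continuous path $Y$ on
$[0,1]$, and both inequalities persist because $\Xi$ is continuous.

Let $Y'$ be any map with $Y'_0=0$ and $|r^{Y'}_{s,t}|\le\ell^{3\alpha}$. Then
$|Y'_t|\le2$, hence $|Y'_{s,t}|\le2\ell^\alpha$, and $Y'$ is continuous. The
restriction of $r^{Y'}$ to dyadic times lies in $\cB$. The path attached to it
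by \eqref{Gamma} is $Y'$, so by \eqref{rec} it is a fixed point of $\Gamma$.
Therefore $Y'=Y$ on $\D$, and then on $[0,1]$.
\end{proof}

We now return to an arbitrary nonlinear rough path $\bW$, and set
$c=\big(5^{-b}\ep/(1+M)\big)^{1/\alpha}$.

\begin{theorem}\label{local}
Let $a\in[0,T)$ and $\xi\in V$. Put $R=1+|\xi|$ and $\rho=R^{\beta_0-b}$, and
let $0<h\le\min\{cR^{-b/\alpha},T-a\}$. There is exactly one map
$Y:[a,a+h]\to V$ such that
\begin{equation}\label{class}
Y_a=\xi\qquad\text{and}\qquad
|r^Y_{s,t}|\le\rho\,(\ell/h)^{3\alpha}\quad\text{for all }s<t.
\end{equation}
This map is a solution, and $|Y_{s,t}|\le2\rho\,(\ell/h)^\alpha$.
\end{theorem}

\begin{proof}
Define a nonlinear rough path on $[0,1]$ by
\begin{align*}
\widetilde W(t,x)&=\rho^{-1}W(a+ht,\xi+\rho x),\\
\widetilde\W_{s,t}(x,y)&=\rho^{-1}\W_{a+hs,a+ht}(\xi+\rho x,\xi+\rho y).
\end{align*}
We check that it is small. Let $\kappa=h^\alpha(5R)^b$, so that
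$\kappa\le\ep/(1+M)$. Since $\rho\le1$, we have $1+|\xi+\rho x|\le5R$ for
$|x|\le4$. Definition \ref{nrp}(i) and \eqref{Abound} then give
\begin{align*}
|D^k\widetilde W_{s,t}(x)|&\le M\rho^{k-1}(5R)^{\beta_k}(h\ell)^\alpha
\le M\kappa\,\ell^\alpha\le\ep\ell^\alpha,\\
|D^k\widetilde A_{s,t}(x)|&\le4M\rho^{k-1}(5R)^{\beta_k^*+\beta_k^{**}}(h\ell)^{2\alpha}
\le4M\kappa^2\ell^{2\alpha}\le\ep\ell^{2\alpha}.
\end{align*}
Here we used $\rho^{k-1}\le1$ for $k\ge1$, and
$\rho^{-1}(5R)^{\beta_0}\le(5R)^b$ for $k=0$. Under the substitution
$Y_{a+ht}=\xi+\rho\widetilde Y_t$, the remainder $r^Y_{a+hs,a+ht}$ is $\rho$
times the remainder of $\widetilde Y$ on $[s,t]$ for the new driver. The
theorem therefore follows from Proposition \ref{core} and Lemma \ref{equiv}.
\end{proof}

The local theorem of \cite{NX} also contains an explicit bound for the H\"older
seminorm on some interval $[0,h]$. That bound, \cite[(4.2)]{NX}, is at least
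as large as the following one.

\begin{corollary}\label{holder}
Let $Y$ be the solution given by Theorem \ref{local} with $a=0$. For all
sufficiently small $h>0$,
\[
\|Y\|_{\alpha,[0,h]}:=\sup_{0\le s<t\le h}\frac{|Y_{s,t}|}{(t-s)^\alpha}
\le\min\{1+M,2M\}\,(1+|\xi|)^{\beta_0}.
\]
\end{corollary}

\begin{proof}
If $M=0$, then $Y$ is constant. Otherwise $M<\min\{1+M,2M\}$, and the estimate
$|Y_{s,t}|\le M(1+|Y_s|)^{\beta_0}\ell^\alpha+O(\ell^{2\alpha})$ shows that
$\limsup_{h\to0}\|Y\|_{\alpha,[0,h]}\le M(1+|\xi|)^{\beta_0}$.
\end{proof}

\subsection{Uniqueness and global existence}

\begin{theorem}\label{unique}
Two solutions on an interval $[0,T']\subset[0,T]$ with the same initial value
coincide.
\end{theorem}

\begin{proof}
Let $[0,a]$ be the largest initial interval on which they agree, and suppose
that $a<T'$. By Lemma \ref{equiv}, both remainders are bounded by
$C\ell^{3\alpha}$ for some $C$. Apply Theorem \ref{local} at time $a$ to their
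common value, with $h\le T'-a$ so small that $Ch^{3\alpha}\le\rho$. Both
solutions satisfy \eqref{class}, so they agree on $[a,a+h]$. This contradicts
the choice of $a$.
\end{proof}

For global existence we use the following condition. It is implied by
\eqref{H}, which is Hypothesis (H) of \cite{NX}, because $b\le\gamma_2$ and
$\alpha<1$.

\begin{hypG}
$\dfrac b\alpha-b+\beta_0\le1$.
\end{hypG}

\begin{theorem}\label{global}
If Hypothesis (G) holds, then for every $\xi\in V$ equation \eqref{rde} has a
unique solution on the whole of $[0,T]$.
\end{theorem}

\begin{proof}
Start from $t_0=0$ and $Y_0=\xi$. Suppose that a solution is defined up to
time $t_n<T$, and put $R_n=1+|Y_{t_n}|$ and $h_n=cR_n^{-b/\alpha}$. Theorem
\ref{local} and Lemma \ref{equiv} extend it up to time
$t_{n+1}=\min\{t_n+h_n,T\}$. By Theorem \ref{local} and Hypothesis (G),
\[
R_{n+1}\le R_n+2R_n^{\beta_0-b}\le R_n\big(1+2R_n^{-b/\alpha}\big)
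\le R_ne^{2h_n/c}.
\]
As long as $t_n<T$ we have $h_0+\dots+h_{n-1}=t_n$, and so
$R_n\le R_0e^{2T/c}$. The steps $h_n$ are therefore bounded away from zero,
and $t_n=T$ for some $n$. Uniqueness is Theorem \ref{unique}.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item If all the $\beta_k$ equal $\beta$, then (G) reads $\beta\le\alpha$,
whereas \eqref{H} reads $\beta\le\alpha/(3-2\alpha)$. For linear rough paths,
growth criteria of this kind go back to Davie \cite[Section 6]{Da}; see also
Li and Ying \cite{LY}.
\item If $\alpha=\frac12$ and $\beta_1=b$, then (G) reads
$\beta_0+\beta_1\le1$ and cannot be weakened. Following the pure area examples
of \cite{GL,LY}, take $V=\R$, $W=0$ and
$\W_{s,t}(x,y)=(t-s)(1+x^2)^{\beta_0/2}(1+y^2)^{\beta_1/2}$. Equation
\eqref{rde} becomes $dY/dt=(1+Y^2)^{(\beta_0+\beta_1)/2}$. If
$\beta_0+\beta_1>1$ and $\xi$ is large, its solution explodes before time $T$.
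\end{enumerate}
\end{remark}

\section{Comparison with earlier proofs}\label{s.5}

The proof in \cite{NX} shows that a space of controlled paths is complete
(Lemma 3.9), constructs the integral on it (Theorem 3.10), shows that the
integral is again controlled (Proposition 3.12) and is stable (Proposition
3.13), and then proves that the Picard iterates are bounded and converge. The
stability estimate has to follow a path, its Gubinelli derivative and its
remainder in separate norms. The map $\Gamma$ in \eqref{Gamma} acts on a ball
for a single supremum norm, and each entry of $\Gamma r$ is an explicit
function of three entries of $r$.

The shortest earlier arguments that we know are the discrete ones of
\cite{Da,Ba,BL}, which can be adapted to \eqref{rde}. They too need a Taylor
estimate of the type of Lemma \ref{lip}. After it come three further steps: an
inductive bound for the remainder of the scheme, a Lipschitz bound for
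arbitrarily long compositions of its steps, and a telescoping comparison that
gives convergence and uniqueness. In Proposition \ref{core} these are replaced
by the inequality $q+56\ep<1$ and by Step 2, which contains no estimate. No
long composition is ever formed. Moreover, the coefficients are evaluated only
in a fixed ball, so no cutoff is required. This matters in a general Banach
space, where smooth cutoff functions need not exist.

\end{document}
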